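\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Scal}{\operatorname{Scal}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Bochner-twistor metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a K\"ahler metric \emph{Bochner-twistor} if its Bochner tensor satisfies the twistor equation, or, equivalently, if the covariant derivative of its curvature is determined by that of its Ricci tensor. These metrics are classified here in every complex dimension $n\ge2$. Besides the locally symmetric and the Bochner-K\"ahler metrics there is exactly one further family. Its Bochner tensor is the square of a hamiltonian $2$-form, its germs depend on $2n{+}2$ real parameters, and its local cohomogeneity is at most~$n$.

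The compact examples are also determined. Those that are not locally symmetric are explicit metrics of local cohomogeneity one, on $\CP^n$ or on quotients of the product of a projective space with one or two balls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The curvature of a K\"ahler metric has three irreducible parts under the unitary group: the scalar curvature, the traceless Ricci tensor, and the Bochner tensor~$B$. Because of the second Bianchi identity, its covariant derivative also has only three. They are the differential of the scalar curvature, the divergence of~$B$, and the totally trace-free part of~$\nabla B$, which is the image of $B$ under the twistor operator. This decomposition, and the classes of metrics that it defines, are set out by Galaev~\cite{Ga}.

The vanishing of either of the first two parts has a large literature. The first gives the metrics of constant scalar curvature. The second gives the weakly Bochner-flat metrics, which were classified locally by Apostolov, Calderbank, and Gauduchon~\cite{ACG}. For the compact ones, see~\cite{ACGT} and the recent~\cite{WBF}.

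This article concerns the vanishing of the third part. Such a metric will be called \emph{Bochner-twistor}. Up to now the condition seems to have been understood only under the stronger hypothesis $\nabla B=0$. In that case Matsumoto and Tanno~\cite{MT} showed that the metric is locally symmetric or Bochner-K\"ahler ($B=0$). Bryant~\cite{Br} classified the Bochner-K\"ahler metrics, and the compact ones are locally symmetric~\cite{Ka,Br}. It is natural to ask whether the twistor equation has any other solutions, and, if so, to find them all. I know of no earlier treatment of this problem, even for $n=2$.

Theorem~\ref{thm:local} gives the local answer. There is one more family. A metric in it determines, up to sign, a Hermitian endomorphism~$H$ of the tangent bundle. This $H$ is a hamiltonian $2$-form in the sense of~\cite{ACG}, and the whole curvature tensor is an explicit quadratic polynomial in~$H$. Theorem~\ref{thm:exist} shows that the resulting structure equations can be solved with arbitrary initial data, so that the germs in the new family depend on $2n{+}2$ parameters. Theorem~\ref{thm:const} attaches to each such metric a constant polynomial of degree $n{+}3$ and shows that the local cohomogeneity is at most~$n$.

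In contrast with the Bochner-K\"ahler case, there are compact examples that are not locally symmetric. For instance, each splitting $\mathbb C^{n+1}=\mathbb C^k\oplus\mathbb C^l$ gives a curve of Bochner-twistor metrics on~$\CP^n$ through the Fubini-Study metric. Theorem~\ref{thm:compact} lists the possible universal covers of compact examples, and Theorem~\ref{thm:quot} decides which members of the list have compact quotients. The metrics in the list are instances of Calabi's construction~\cite{Ca,ACGT}. What is new is their curvature property and the fact that there are no others.

The main difficulty is to find~$H$, since the equation says nothing directly about a tensor of rank two. The twistor equation forces the third antiholomorphic derivative of the curvature to vanish. An identity of Kapranov~\cite{Kap} then reduces to an algebraic relation, and this relation says that $B$ is a perfect square. Three later steps adapt arguments of Bryant~\cite{Br}: the use of Cartan's existence theorem, the construction of the constant polynomial, and the comparison of the rotation speeds of a Killing field at two of its zeros.

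\section{The Structure Equations of Bochner-Twistor Metrics}

Throughout, $M$ is a connected complex manifold of dimension $n\ge2$ with a smooth K\"ahler metric, whose K\"ahler form is $\Omega=i\,g_{j\bar k}\,dz^j\wedge d\bar z^k$. The bundle $V=T^{1,0}M$ is identified with the real tangent bundle by $v\mapsto v+\bar v$. Components refer to a unitary frame~$(e_m)$, and $\nabla_m$ and $\nabla^m$ are the covariant derivatives along $e_m$ and~$\bar e_m$. The $\nabla_m$ commute with one another, as do the $\nabla^m$, and
\[
(\nabla_m\nabla^j-\nabla^j\nabla_m)v^l=R^{jl}_{mk}\,v^k .
\]
By the Bianchi identities, $R$ and $\nabla R$ are symmetric in their upper indices and in their lower indices.

\subsection{The curvature as a polynomial}

A tensor with these symmetries will be regarded as a polynomial in $x\in V$ and $y\in V^*$. For an endomorphism $A$ and a vector $K$, write
\[
\la A\ra=y(Ax),\qquad \la K\ra=y(K),\qquad I=y(x),\qquad \partial^m=\partial/\partial y_m .
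\]
The polynomial $I$ is irreducible. \emph{The sign $\equiv$ always means congruence modulo~$I$.} Set
\[
Q=F_2=\tfrac12R^{jl}_{ik}\,x^ix^ky_jy_l,\qquad F_{r+1}=\tfrac1{r+1}\,y_m\nabla^mF_r .
\]
Each $F_r$ has degree $2$ in $x$ and degree $r$ in $y$. Since $\nabla^{m_1}\cdots\nabla^{m_s}R$ is symmetric in all of its upper indices,
\begin{equation}\label{eq:ladder}
\nabla^mF_r=\partial^mF_{r+1}.
\end{equation}

\subsubsection{The three components}
Every polynomial has a unique expansion in powers of $I$ with trace-free coefficients. The trace-free term of $Q$ represents the Bochner tensor, so $B=0$ if and only if $Q\equiv0$. The tensor $\nabla R$ is determined by $F_3$, and
\[
F_3=C_0+I\,C_1+I^2C_2 ,
\]
where $C_0$ represents the twistor part of $\nabla B$, $C_1$ the divergence of $B$, and $C_2$ the differential of the scalar curvature. Thus the metric is \emph{Bochner-twistor} if and only if $F_3\equiv0$.

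\begin{lemma}\label{lem:div}
Let $\Phi$ be homogeneous of positive degree in $y$, and let $k\ge1$. If $I^k$ divides every $\partial^m\Phi$, then $I^{k+1}$ divides $\Phi$.
\end{lemma}

\begin{proof}
By Euler's formula, $\Phi=I^k\Psi$. Then $\partial^m\Phi=kI^{k-1}x^m\Psi+I^k\partial^m\Psi$, so $I$ divides $x^m\Psi$, and hence $\Psi$.
\end{proof}

In particular, by \eqref{eq:ladder}, $\nabla B=0$ if and only if $I^2$ divides $F_3$.

\subsubsection{Kapranov's identity}
Write the formal sum $F=\sum_{r\ge2}F_r$ as $F_{ik}x^ix^k$, with $F_{ik}=F_{ki}$. The next result holds for every K\"ahler metric. It is a form of \cite[Theorem 2.6]{Kap}, and a proof is included to fix the signs.

\begin{lemma}\label{lem:kap}
The tensor $E_{mik}=\nabla_mF_{ik}-F_{mj}\,\partial^jF_{ik}$ is symmetric in $m,i,k$.
\end{lemma}

\begin{proof}
Put $\mathcal D^a=\nabla^a-\partial^a$ and $\rho^a_{ik}=R^{al}_{ik}y_l$. Then \eqref{eq:ladder} reads $\mathcal D^aF_{ik}=-\rho^a_{ik}$, and the Ricci identity reads
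\[
(\nabla_m\nabla^a-\nabla^a\nabla_m)F_{ik}
=\rho^a_{mj}\,\partial^jF_{ik}-F_{kj}\,\partial^j\rho^a_{mi}-F_{ij}\,\partial^j\rho^a_{mk}.
\]
It follows that
\[
\mathcal D^aE_{mik}=-\nabla_m\rho^a_{ik}+F_{mj}\,\partial^j\rho^a_{ik}+F_{ij}\,\partial^j\rho^a_{mk}+F_{kj}\,\partial^j\rho^a_{mi},
\]
which is symmetric in $m,i,k$. So the series $E_{mik}-E_{imk}$ is annihilated by every $\nabla^a-\partial^a$. It has no constant term, and therefore vanishes, by induction on the degree in~$y$.
\end{proof}

\subsection{Cubic structures}

For a polynomial $q$, let $q[s,t]$ and $q[s,t,u]$ denote its first and second divided differences. Formulas that involve the eigenvalues $\lambda_i$ of a Hermitian endomorphism $H$ are written in a unitary eigenframe at the point in question, and an index on an eigenvalue does not call for a sum. All such formulas are polynomial in~$H$.

A \emph{cubic structure} on a K\"ahler manifold consists of a Hermitian endomorphism $H$ of $V$, a section $K$ of $V$, and a polynomial $q(t)$ of degree at most $3$ whose coefficients are real functions, subject to the \emph{structure equations}
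\begin{align}
\nabla^mH^j_i&=\delta^m_iK^j,\label{S1}\\
\nabla^mq(t)&=q[t,\lambda_m]\,K^m,\label{S2}\\
\nabla^mK^j&=0,\qquad \nabla_mK^j=-q(H)^j_m,\label{S3}\\
R^{jl}_{ik}&=q[\lambda_i,\lambda_k]\,\bigl(\delta^j_i\delta^l_k+\delta^l_i\delta^j_k\bigr).\label{S4}
\end{align}
Equation \eqref{S1} is the equation of a hamiltonian $2$-form. It implies that $K$ is the gradient of $\tr H$, and then \eqref{S3} shows that $iK$ is a Killing field.

Define $h_j$ and $b_j(t)$ by
\[
\sum_{j\ge0}h_jz^j=\det(1-zH)^{-1},\qquad b_j(t)=t^j+h_1t^{j-1}+\dots+h_j .
\]
In particular, $h_1=\tr H$.

\begin{lemma}\label{lem:id}
Suppose that \eqref{S1} holds. Then \eqref{S2} holds if and only if $q=\sum_{j=0}^3c_jb_j$ with constant $c_j$. In that case, let $\mathcal R$ be the right-hand side of \eqref{S4} and let $\mathcal Q=\frac12\mathcal R^{jl}_{ik}x^ix^ky_jy_l$. Then
\begin{align}
\nabla^m\mathcal Q&=\partial^m\Bigl(2c_3I\la H\ra\la K\ra+I^2\bigl\la c_3HK+(c_3h_1{+}c_2)K\bigr\ra\Bigr),\label{I1}\\
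(\lambda_i-\lambda_j)\,\mathcal R^{aj}_{mi}&=\delta^j_m\,q(H)^a_i-\delta^a_i\,q(H)^j_m,\label{I2}\\
\nabla^a\bigl(q(H)^j_m\bigr)&=\mathcal R^{aj}_{mk}K^k.\label{I3}
\end{align}
\end{lemma}

\begin{proof}
Differentiating the generating function gives $\nabla^mh_j=b_{j-1}(\lambda_m)K^m$. Since $b_j=t\,b_{j-1}+h_j$, it follows by induction that each $b_j$ satisfies \eqref{S2}. The $b_j$ form a basis for the polynomials at each point, which proves the first claim.

If $f$ has constant coefficients, then \eqref{S1} gives $\nabla^af(H)^j_m=f[\lambda_m,\lambda_j]\delta^a_mK^j$. Together with \eqref{S2}, this yields
\[
\nabla^a\bigl(q(H)^j_m\bigr)=q[\lambda_m,\lambda_j]\,\delta^a_mK^j+q[\lambda_m,\lambda_a]\,\delta^j_mK^a,
\]
which is \eqref{I3}. The same two rules, applied to $\mathcal Q=\sum_{i,k}q[\lambda_i,\lambda_k]\,x^iy_i\,x^ky_k$, yield
\[
\nabla^m\mathcal Q=\partial^m\sum_{i,j,k}q[\lambda_i,\lambda_j,\lambda_k]\;x^iy_i\;K^jy_j\;x^ky_k .
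\]
This is \eqref{I1}, because $q[s,t,u]=c_3(s+t+u+h_1)+c_2$. Finally, both sides of \eqref{I2} equal $(q(\lambda_i)-q(\lambda_m))\,\delta^j_m\delta^a_i$.
\end{proof}

\subsubsection{First consequences}
For a cubic structure, \eqref{eq:ladder} shows that $F_3$ is the polynomial in parentheses in \eqref{I1}. One more differentiation gives $F_4$, and so
\begin{equation}\label{eq:conseq}
Q\equiv c_3\la H\ra^2,\qquad F_3\equiv0,\qquad F_4=c_3I^2\la K\ra^2 .
\end{equation}
Thus \emph{a metric that carries a cubic structure is Bochner-twistor}. When $q$ has degree $2$, the structure equations are, up to normalization, those found in \cite[\S2.3]{Br} for Bochner-K\"ahler metrics.

Call the structure \emph{proper} if $c_3\ne0$ and $K$ does not vanish identically. In that case $F_4$ is not identically zero. Since $F_4=0$ for locally symmetric metrics and, by Lemma~\ref{lem:div}, for Bochner-K\"ahler metrics, the metric is of neither kind.

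The structure equations are preserved when $H$ and $K$ are replaced by $\alpha H+\alpha'$ and $\alpha K$, for real constants $\alpha\ne0$ and $\alpha'$, and $q$ is replaced by the polynomial $\tilde q$ with $\tilde q(\alpha t+\alpha')=\alpha q(t)$. By such an \emph{affine change}, a proper structure can be \emph{normalized} so that $c_3=\eps=\pm1$ and $c_2=0$. Multiplying the metric by a constant leaves $H$ unchanged and divides $q$ by that constant.

\begin{lemma}\label{lem:cont}
If $M$ is simply connected and its metric is real-analytic, then a cubic structure on a nonempty connected open subset of $M$ extends to all of~$M$.
\end{lemma}

\begin{proof}
Put $N^j_m=\nabla_mK^j$. The equations \eqref{S1}, $\nabla^mK^j=0$, $\nabla_mK^j=N^j_m$, $\nabla^aN^j_m=-R^{aj}_{mk}K^k$, and their conjugates say that $(H,K,N)$ is parallel for a real-analytic linear connection defined on all of~$M$. The local and restricted holonomy groups of such a connection coincide \cite[Chapter II, \S10]{KN}, so $(H,K,N)$ extends to a parallel section on $M$. Define $q$ using the same constants $c_j$. The structure equations then hold everywhere by analyticity.
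\end{proof}

\subsection{Explicit Bochner-twistor metrics}\label{ssec:models}

Fix a real number $\beta>-1$ with $\beta\neq0$, and set
\[
\theta(t)=(1-t^2)(1+\beta t^2).
\]
The real roots of $\theta$ are $\pm1$ and, when $\beta<0$, also $\pm\xi$, where $\xi=(-\beta)^{-1/2}>1$. In this subsection $r$ ranges over these roots. Note that
\begin{equation}\label{eq:slopes}
\theta'(-1)=-\theta'(1)>0,\qquad \theta'(\pm\xi)=\pm\xi\,\theta'(-1).
\end{equation}
Choose integers $k,l\ge1$ and $d_\pm\ge0$ with $k+l-1+d_-+d_+=n$, taking $d_\pm=0$ if $\beta>0$. With $\mathbb B^d$ denoting the unit ball in $\mathbb C^d$, let
\[
X=\CP^{k+l-1}\times\mathbb B^{d_-}\times\mathbb B^{d_+}.
\]
Write its points as $([z:w],u,v)$, where $z\in\mathbb C^k$ and $w\in\mathbb C^l$. Set
\[
N_1=|z|^2,\quad N_{-1}=|w|^2,\quad N_{-\xi}=1-|u|^2,\quad N_\xi=1-|v|^2,\quad \varphi_r=\frac{\log N_r}{\theta'(r)} .
\]
By \eqref{eq:slopes}, the function $\tau=\sum_r\varphi_r$ is well defined on the open set $X^\circ$ where $z\ne0$ and $w\ne0$. Let $\Lambda:\mathbb R\to(-1,1)$ solve $\Lambda'=\theta(\Lambda)$ with $\Lambda(0)=0$, let $f$ be an antiderivative of $\Lambda$, and put $\lambda=\Lambda(\tau)$. Define
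\begin{equation}\label{eq:model}
\Omega=i\partial\bar\partial\Bigl(f(\tau)-\sum_r r\varphi_r\Bigr)
=\theta(\lambda)\,i\partial\tau\wedge\bar\partial\tau+\sum_r(\lambda-r)\,i\partial\bar\partial\varphi_r .
\end{equation}
The $r$-th term of the last sum is a positive function times the standard form of $\CP^{k-1}$, $\CP^{l-1}$, or a ball, so $\Omega$ is a K\"ahler form on $X^\circ$.

\begin{proposition}\label{prop:model}
The form $\Omega$ extends to a complete, real-analytic K\"ahler metric on $X$ that carries a proper cubic structure. At the points where $w=0$, one has $K=0$ and $q(t)=-\theta(t)/(t+1)$, and $H$ has the eigenvalues $-1,\,1,\,-\xi,\,\xi$ with multiplicities $l,\,k{-}1,\,d_-,\,d_+$.
\end{proposition}

\begin{proof}
The function
\begin{equation}\label{eq:sigma}
\sigma=e^{\theta'(-1)\tau}=\frac{|w|^2}{|z|^2}\left(\frac{1-|v|^2}{1-|u|^2}\right)^{1/\xi}
\end{equation}
is analytic near $w=0$. (The last factor is absent when $\beta>0$.) Since $-1$ is a simple root of $\theta$, the function $\lambda+1$ is an analytic function of $\sigma$ with a simple zero at $\sigma=0$. Hence $f(\tau)=-\tau+f_1(\sigma)$, with $f_1$ analytic at $0$ and $f_1'(0)>0$. The potential in \eqref{eq:model} is then $f_1(\sigma)-\sum_r(1+r)\varphi_r$, in which $\varphi_{-1}$ does not occur. So $\Omega$ is analytic and positive along $w=0$. The locus $z=0$ is treated in the same way. The projection to $\mathbb B^{d_-}\times\mathbb B^{d_+}$ is proper and is Lipschitz for the complete hyperbolic metrics, so $X$ is complete.

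Near a given point of $X^\circ$, use the homogeneity of the four factors to choose holomorphic coordinates $(x_0,x_r)$, centered there, in which
\[
\tau=\tau_0+x_0+\bar x_0+\sum_r\psi_r,\qquad \psi_r=\frac{\log(1\pm|x_r|^2)}{\theta'(r)} .
\]
The sign is $+$ for $r=\pm1$ and $-$ for $r=\pm\xi$. Then $\varphi=f(\tau)-\sum r\psi_r$ is a K\"ahler potential, and $K=\partial/\partial x_0$ is the gradient of~$\lambda$.

Let $H$ have eigenvalue $\lambda$ on $K$ and eigenvalue $r$ on the lift of the $r$-th factor to $\ker\partial\tau$. In coordinates,
\[
H=K\otimes\partial\varphi+\sum_r r\,\frac{\partial}{\partial x_r}\otimes dx_r .
\]
Applying $\bar\partial$ gives \eqref{S1}. Put $q(t)=-\theta[t,\lambda]$, a cubic with leading coefficient $\beta$. Equation \eqref{S2} is immediate. The eigenvalues of $i\partial\bar\partial\lambda$ relative to $\Omega$ are $\theta'(\lambda)$ and $\theta(\lambda)/(\lambda-r)$, which gives \eqref{S3}.

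To check \eqref{S4}, write $a_0=|x_0|^2$, $a_r=\pm|x_r|^2/\theta'(r)$, and $a=\sum_r a_r$. Evaluate $\theta,\theta',\theta''$ at $\lambda$ unless otherwise indicated. The relevant Taylor terms of $\varphi$ are
\begin{align*}
\varphi^{(1,1)}&=\theta a_0+\textstyle\sum_r(\lambda-r)a_r,\qquad
\varphi^{(2,1)}=\theta x_0a+\tfrac12\theta\theta'x_0a_0,\\
\varphi^{(2,2)}&=\tfrac14\theta(\theta'^2+\theta\theta'')a_0^2+\theta\theta'a_0a+\tfrac12\theta a^2-\tfrac12\textstyle\sum_r(\lambda-r)\theta'(r)a_r^2 .
\end{align*}
Put $n_\lambda=\theta a_0$ and $n_r=(\lambda-r)a_r$, the squared lengths of the components of $x$ in the eigenspaces of~$H$. The usual formula $R(x,\bar x,x,\bar x)=-4\varphi^{(2,2)}+4|\bar\partial\varphi^{(2,1)}|^2$ becomes
\[
-\theta''n_\lambda^2-4\sum_r\Bigl(\frac{\theta'}{\lambda-r}-\frac{\theta}{(\lambda-r)^2}\Bigr)n_\lambda n_r
-2\theta\Bigl(\sum_r\frac{n_r}{\lambda-r}\Bigr)^2+2\sum_r\frac{\theta'(r)}{\lambda-r}\,n_r^2 .
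\]
This is $-2\sum\theta[\lambda,\mu,\nu]\,n_\mu n_\nu=2\sum q[\mu,\nu]\,n_\mu n_\nu$, summed over all ordered pairs of eigenvalues, which is \eqref{S4}.

By Lemma~\ref{lem:cont} the structure extends to $X$. The last assertion follows by continuity, since $\lambda$ attains its minimum $-1$ along $w=0$.
\end{proof}

\subsection{The differential analysis}

Suppose now that the metric on $M$ is Bochner-twistor.

\subsubsection{Finite type}
By \eqref{eq:ladder} and Lemma~\ref{lem:div}, $I^2$ divides $F_4$ and $I^3$ divides $F_5$. Since $F_5$ has degree $2$ in $x$, it vanishes. Thus
\[
F=Q+2IG+I^2U ,
\]
where $G=G_ix^i$, and $G_i$ and $U$ are quadratic forms in $y$. Equation \eqref{eq:ladder} includes
\begin{equation}\label{eq:QG}
\nabla^mQ=2x^mG+2I\,\partial^mG,\qquad \nabla^mU=0 .
\end{equation}

The vanishing of $F_5$ implies $\nabla^a\nabla^b\nabla^c\Scal=0$, and hence
\[
\nabla_a\nabla_b\nabla_c\nabla^a\nabla^b\nabla^c\Scal=0 .
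\]
For a local K\"ahler potential, this is an analytic elliptic equation of order $10$, whose principal part is the fifth power of the Laplacian. By Morrey's theorem~\cite{Mo}, \emph{the metric is real-analytic}.

\subsubsection{The algebraic relation}
The following observation will be used twice. Suppose that $T_{ik}=T_{ki}$ and $W_m$ are polynomials in $y$ and that $y_mT_{ik}+y_iy_kW_m$ is symmetric in $m,i,k$. Then $T=T_{ik}x^ix^k$ and $W=W_mx^m$ satisfy
\begin{equation}\label{eq:obs}
T=2IW\pmod{I^2}.
\end{equation}
Indeed, interchanging $m$ and $i$ and contracting with $x^ix^k$ gives
\[
y_mT+I^2W_m=I\,T_{mk}x^k+I\,y_mW .
\]
So $T=2IT'$ for some $T'$, and then $T_{mk}x^k\equiv y_mT'$. Dividing the displayed equation by $I$ now gives $y_m(T'-W)\equiv0$.

Since $F_5=0$, Lemma~\ref{lem:kap} shows that the part of $F_{mj}\partial^jF_{ik}$ of degree $5$ in $y$ is symmetric. Here $F_{ik}=Q_{ik}+y_iG_k+y_kG_i+Uy_iy_k$, and that part is
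\begin{multline*}
y_iy_k\,Q_{mj}\partial^jU+U(Q_{mi}y_k+Q_{mk}y_i+2Q_{ik}y_m)\\
+y_m\bigl(2G_iG_k+y_i\,G_j\partial^jG_k+y_k\,G_j\partial^jG_i\bigr)+3G_m(y_iG_k+y_kG_i).
\end{multline*}
Up to symmetric tensors, this equals $y_m(UQ_{ik}-G_iG_k)+y_iy_k(Q_{mj}\partial^jU-G_j\partial^jG_m)$. Hence, by \eqref{eq:obs},
\begin{equation}\label{eq:key}
UQ-G^2=2IW\pmod{I^2},\qquad W=x^mQ_{mj}\,\partial^jU-G_j\,\partial^jG .
\end{equation}

\subsubsection{The square root of the Bochner tensor}
Let $\mathbb F\subset\mathbb P(V)\times\mathbb P(V^*)$ be the smooth hypersurface $I=0$. When $n=2$, it is a projective line. Polynomials of bidegree $(i,j)$, taken modulo $I$, are the same as sections of $\mathcal O(i,j)$ over $\mathbb F$. The conjugation $(x,y)\mapsto(\bar y,\bar x)$ acts on $\mathbb F$ without fixed points, and it preserves the divisor of $Q$ because the curvature is real.

\begin{lemma}\label{lem:sqrt}
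At a point where $B\ne0$ and $U\ne0$, there are a sign $\eps$, a trace-free Hermitian endomorphism $A\ne0$, vectors $K\neq0$ and $L$, and real numbers $\mu,\nu$ such that
\begin{gather}
U=\eps\la K\ra^2,\qquad G=\eps\la A\ra\la K\ra+I\la L\ra,\qquad 2L=\eps AK+\mu K,\label{eq:UG}\\
Q=\eps\la A\ra^2+2\eps I\la A^2\ra+2\mu I\la A\ra+2\nu I^2.\label{eq:Q}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:key}, $UQ=G^2$ on $\mathbb F$. Suppose that $U$ had rank at least $2$. Its divisor on $\mathbb F$ would be reduced, so that $G\equiv U\,c(x)$ and $Q\equiv U\,c(x)^2$ for some linear form $c\ne0$. The only multiple component of the divisor of $Q$ would then be $\{c(x)=0\}$. But conjugation does not preserve this component. For $n=2$ it is a single point, and for $n\ge3$ conjugation carries it to a divisor pulled back from the other factor.

Therefore $U$ is the square of a linear form in $y$. That form divides $G$ on $\mathbb F$, with quotient $\la A'\ra$ for some trace-free $A'$, and $Q\equiv\la A'\ra^2$. Since $Q$ is real, $A'^*=\pm A'$. Absorbing a factor $i$ if necessary gives the first two equations of \eqref{eq:UG}, together with
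\[
Q=\eps\la A\ra^2+2\eps I\la A^2\ra+2I\la S\ra
\]
for some Hermitian $S$.

Now substitute these expressions into \eqref{eq:key}. The three terms are
\begin{align*}
(UQ-G^2)/2I&\equiv\la K\ra^2\la A^2\ra+\eps\la K\ra^2\la S\ra-\eps\la A\ra\la K\ra\la L\ra,\\
x^mQ_{mj}\partial^jU&\equiv2\la K\ra\la A\ra\la AK\ra+2\la K\ra^2\la A^2\ra+2\eps\la K\ra^2\la S\ra,\\
G_j\partial^jG&\equiv\la K\ra\la A\ra\la AK\ra+\la K\ra^2\la A^2\ra+3\eps\la A\ra\la K\ra\la L\ra .
\end{align*}
After cancelling a factor $\la K\ra$, the result is
\[
\la K\ra\la S\ra\equiv\la A\ra\la L'\ra,\qquad\text{where } L'=2L-\eps AK .
\]
Suppose that $L'$ were not a multiple of $K$. Then $\la K\ra$ would divide $\la A\ra$ on $\mathbb F$, so that $A=KC^*$ and $S=L'C^*$ modulo scalars, for some vector $C\ne0$. Since $A$ and $S$ are Hermitian, $i(KC^*-CK^*)$ and $i(L'C^*-CL'^*)$ would be scalar. However, $i(vC^*-Cv^*)$ is indefinite whenever $v$ and $C$ are linearly independent. So $K$ and $L'$ would both be multiples of $C$, a contradiction.

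Thus $L'=\mu K$, and $S=\mu A+\nu\Id$. The coefficients $\mu$ and $\nu$ are real, since $S$ and $A$ are Hermitian and $A$ is trace-free and nonzero.
\end{proof}

\subsubsection{The local classification}

\begin{theorem}\label{thm:local}
A connected K\"ahler manifold $M$ of dimension $n\ge2$ is Bochner-twistor if and only if one of the following holds:
\begin{enumerate}
\item $M$ is locally symmetric;
\item $M$ is Bochner-K\"ahler;
\item $M$, or a double cover of $M$, carries a proper cubic structure.
\end{enumerate}
The third case excludes the other two, and in it the normalized structure is unique up to the affine change $H\mapsto-H$.
\end{theorem}

\begin{proof}
Each of the three conditions has been seen to imply $F_3\equiv0$, and the third has been seen to exclude the others. So assume that $M$ is Bochner-twistor.

Suppose first that $U$ vanishes identically. By \eqref{eq:key}, $G=I\la L\ra$ for some vector $L$, so $\nabla B=0$. This is the case treated in \cite{MT}, and it can be finished quickly. The part of Lemma~\ref{lem:kap} of degree $4$ says that $y_m\la L\ra Q_{ik}+y_iy_kQ_{mj}L^j$ is symmetric. By \eqref{eq:obs}, $\la L\ra Q\equiv0$. Since $B$ is parallel, either $B=0$ everywhere or $L=0$ everywhere, and in the latter case $\nabla R=0$.

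Suppose from now on that $U$ does not vanish identically. Then neither does $B$, so by analyticity there is a point where both are nonzero. The map $A\mapsto\la A\ra^2\bmod I$ is a two-to-one proper immersion away from the origin. Hence the data of Lemma~\ref{lem:sqrt} can be chosen smoothly, with $\eps$ constant, on a connected neighborhood of that point.

The second equation of \eqref{eq:QG} gives $\nabla^mK=0$. The first, reduced modulo $I$, gives $\nabla^m\la A\ra\equiv x^m\la K\ra$. Since $A$ is trace-free,
\[
\nabla^m\la A\ra=x^m\la K\ra-\tfrac1nIK^m,\qquad
\nabla^m\la A^2\ra=x^m\la AK\ra+(Ax)^m\la K\ra-\tfrac2nK^m\la A\ra .
\]
Substitute these formulas, \eqref{eq:UG}, and \eqref{eq:Q} into the first equation of \eqref{eq:QG}, and divide by $2I$. What remains is
\[
\la A\ra\Bigl(\nabla^m\mu-\eps\,\tfrac{n+3}n\,K^m\Bigr)+I\Bigl(\nabla^m\nu-\tfrac\mu n K^m-L^m\Bigr)=0 .
\]
Thus $\nabla^m\mu=\eps\frac{n+3}nK^m$, and so
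\begin{equation}\label{eq:H}
H=A+\frac{\eps\mu}{n+3}\,\Id
\end{equation}
satisfies \eqref{S1}. In terms of $H$, equation \eqref{eq:Q} reads
\[
Q=\eps\bigl(\la H\ra^2+2I\la H^2\ra+2h_1I\la H\ra+h_2I^2\bigr)+c_1I^2
\]
for some real function $c_1$. The first term is the polynomial $\mathcal Q$ that Lemma~\ref{lem:id} associates with $\eps b_3$. By \eqref{I1} and \eqref{eq:ladder}, $I^2\nabla^mc_1=\partial^m\Psi$ for some $\Psi$ of bidegree $(2,3)$. Lemma~\ref{lem:div} forces $\Psi=0$, so $c_1$ is constant. Hence \eqref{S4} holds for $\hat q=\eps b_3+c_1b_1$.

Put $Z^j_m=\nabla_mK^j+\hat q(H)^j_m$. This is Hermitian, because $K$ is the gradient of a real function. The Ricci identity for $H$, combined with \eqref{I2}, gives $\delta^a_iZ^j_m=\delta^j_mZ^a_i$, so $Z=-c_0\Id$ for a real function $c_0$. The Ricci identity for $K$, combined with \eqref{I3}, gives $\nabla^aZ=0$, so $c_0$ is constant. Thus $(H,K,\hat q+c_0)$ is a normalized proper cubic structure. By Lemma~\ref{lem:cont}, it extends to the universal cover of $M$.

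Finally, for any normalized structure, \eqref{S4} has the form \eqref{eq:Q}, with $A$ and $\mu$ related to $H$ by \eqref{eq:H}. If the structure is proper, then $A\ne0$ on a dense open set. There $Q$ determines $\eps$ and the pair $\pm(A,\mu)$, and hence $\pm H$. In turn, $H$ determines $K$ and $q$. This proves uniqueness. It also shows that each deck transformation carries $H$ to $\pm H$, so the structure descends to $M$ or to a double cover.
\end{proof}

\begin{corollary}
A Bochner-twistor metric that is extremal is locally symmetric or Bochner-K\"ahler. One that has constant scalar curvature is locally symmetric.
\end{corollary}

\begin{proof}
Tracing $F_4=I^2U$ twice shows that $y_ay_b\nabla^a\nabla^b\Scal$ is a positive multiple of $U$. So the metric is extremal exactly when $U=0$, and then the proof above gives the first claim and shows that $C_1=0$. If the scalar curvature is constant, then $C_2=0$ as well.
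\end{proof}

\section{Existence and Moduli}

\subsection{Existence}

The following theorem of \'E.~Cartan will be used; see \cite[Theorem A.1]{Br}. Consider a system
\[
d\eta^i=\tfrac12C^i_{jk}(h)\,\eta^j\wedge\eta^k,\qquad dh^a=F^a_i(h)\,\eta^i
\]
with real-analytic $C$ and $F$, and suppose that $d^2=0$ is a formal consequence of it. Then every value of $h$ is attained at a point of some manifold with a coframing $\eta$ and a map $h$ that solve the system. The germ of the solution at that point is unique up to isomorphism.

\begin{theorem}\label{thm:exist}
Let $H_0$ be a Hermitian $n$-by-$n$ matrix, let $K_0\in\mathbb C^n$, and let $q_0$ be a real polynomial of degree at most $3$. There is a K\"ahler manifold with a cubic structure that takes the value $(H_0,K_0,q_0)$ in some unitary frame. Its germ at the base point of that frame is unique up to holomorphic isometry.
\end{theorem}

\begin{proof}
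There are unique constants $c_j$ for which $q=\sum c_jb_j$ equals $q_0$ when $H=H_0$. Let $\omega$ and $\phi$ denote the tautological and connection forms of the unitary frame bundle. With $R$ given by \eqref{S4}, the structure equations become
\begin{align*}
d\omega&=-\phi\wedge\omega, & d\phi^l_k&=-(\phi\wedge\phi)^l_k+R^{jl}_{mk}\,\omega^m\wedge\overline{\omega^j},\\
dH&=-\phi H+H\phi+K\omega^*+\omega K^*, & dK&=-\phi K-q(H)\,\omega .
\end{align*}
When these are differentiated, the terms in $\phi$ cancel by equivariance. What remains are the two Bianchi identities and the Ricci identities for $H$ and $K$.

The first Bianchi identity holds by the symmetry of \eqref{S4}, and the second by \eqref{I1}. The Ricci identities of type $(1,1)$ are \eqref{I2} and \eqref{I3}. Those of types $(2,0)$ and $(0,2)$ for $H$ follow from $\nabla^mK=0$. For $K$, the one of type $(0,2)$ is trivial, and the one of type $(2,0)$ follows from the conjugate of \eqref{I3} and the symmetry of $R$.

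Thus Cartan's theorem applies. As in \cite[\S3.1]{Br}, the local leaf space of $\omega=0$ is a K\"ahler manifold, and the solution is an open subset of its unitary frame bundle. The uniqueness in Cartan's theorem gives the last assertion.
\end{proof}

\begin{remark}[Counting parameters]
By Theorems~\ref{thm:local} and~\ref{thm:exist}, the germs in the third case correspond to the data $(\eps,c_0,c_1,H_0,K_0)$ for which $K_0$ and $q_0(H_0)$ are not both zero. These are to be taken modulo $\mathrm U(n)$ and a simultaneous change in the signs of $c_0$, $H_0$, and $K_0$. The generic $\mathrm U(n)$-orbit of pairs $(H_0,K_0)$ has codimension $2n$, so there are $2n{+}2$ real parameters.
\end{remark}

\subsection{The characteristic polynomial}

Put $p(t)=\det(t-H)$.

\begin{theorem}\label{thm:const}
For a cubic structure on a connected manifold, the polynomial
\[
P(t)=p(t)\,\bigl(q(t)-K^*(t-H)^{-1}K\bigr)
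\]
has constant coefficients. Any two points at which $H$ has the same eigenvalues, counted with multiplicity, have holomorphically isometric neighborhoods. In particular, the local cohomogeneity is at most $n$.
\end{theorem}

\begin{proof}
Write $\Sigma=K^*(t-H)^{-1}K$. The structure equations give
\[
\nabla^mp=-\frac{p\,K^m}{t-\lambda_m},\qquad
\nabla^mq(t)=\frac{q(t)-q(\lambda_m)}{t-\lambda_m}K^m,\qquad
\nabla^m\Sigma=\frac{\Sigma-q(\lambda_m)}{t-\lambda_m}K^m .
\]
Hence $\nabla^mP=0$, and $P$ is constant because its coefficients are real.

At two points with the same $p$, the polynomials $q=\sum c_jb_j$ agree, and so do the rational functions $\Sigma=q-P/p$. The residues of $\Sigma$ are the squared lengths of the components of $K$ in the eigenspaces of $H$. So the pairs $(H,K)$ at the two points are unitarily equivalent, and Theorem~\ref{thm:exist} applies.
\end{proof}

For a normalized structure, $P(t)=\eps t^{n+3}+O(t^{n+1})$. Thus $n{+}2$ of the $2n{+}2$ parameters are constants of the metric, and the other $n$ locate the base point.

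\section{Global Geometry}

\subsection{The universal cover}

\begin{theorem}\label{thm:compact}
Let $M$ be a compact, connected Bochner-twistor manifold that is not locally symmetric. After the metric is multiplied by a constant, the universal cover of $M$ is holomorphically isometric to one of the manifolds $X$ of \S\ref{ssec:models}. If $d_-=d_+=0$, then $M$ itself is $\CP^n$ with the metric \eqref{eq:model}.
\end{theorem}

\begin{proof}
Compact Bochner-K\"ahler manifolds are locally symmetric \cite[\S4.3.3]{Br}. So, by Theorem~\ref{thm:local}, after passing to a double cover if necessary, $M$ carries a proper cubic structure.

Let $o$ be a point where $h_1=\tr H$ is smallest, and write $H_o$ and $q_o$ for the values of $H$ and $q$ there. Then $K(o)=0$ and, by \eqref{S3}, $q_o(H_o)\le0$. The Killing field $iK$ is not identically zero, so its derivative at $o$ is nonzero. Hence $H_o$ has an eigenvalue $r_0$ with $q_o(r_0)<0$. Fix any such eigenvalue, and set
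\[
\theta(t)=-(t-r_0)\,q_o(t).
\]
This is a quartic with $\theta(r_0)=0$ and $\theta'(r_0)>0$.

\emph{A gradient line.} Let $\gamma(s)$ be the geodesic leaving $o$ with velocity $e$, a unit eigenvector for $r_0$. In a parallel frame along $\gamma$, the structure equations become
\[
\dot H=Ke^*+eK^*,\qquad \dot K=-q(H)e,\qquad \dot q(t)=2\operatorname{Re}\bigl(e^*q[t,H]K\bigr).
\]
Their solution is
\[
H=H_o+(\lambda-r_0)\,ee^*,\qquad K=\kappa e,\qquad q(t)=-\theta[t,\lambda],
\]
where $\dot\lambda=2\kappa$ and $\dot\kappa=\theta'(\lambda)$, with $\lambda(0)=r_0$ and $\kappa(0)=0$. It follows that $\kappa^2=\theta(\lambda)$. As long as $\kappa>0$, the curve $\gamma$ is a reparametrized gradient line of $h_1$.

Since $h_1$ is bounded, $\theta$ has a root greater than $r_0$. Let $r_1$ be the smallest one, so that $\lambda$ increases toward $r_1$. If $r_1$ were a multiple root, then $\int d\lambda/\sqrt{\theta}$ would diverge at $r_1$, and the gradient line would have infinite length. This cannot happen for an analytic function on a compact manifold~\cite{Lo}. So $r_1$ is a simple root, and $\lambda$ reaches it at a point $o'=\gamma(s_1)$, where $K$ vanishes again.

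\emph{Rotation speeds.} The flow of $iK$ fixes $o$ and $o'$. By \eqref{S3}, it rotates $e$ with angular speed $\theta'(r_0)$, and it rotates $\dot\gamma(s_1)$ with angular speed $\theta'(r_1)$. An isometry that fixes one of these two vectors fixes $\gamma$, and hence fixes the other. So each speed is an integer multiple of the other. They have opposite signs, and therefore
\[
\theta'(r_1)=-\theta'(r_0).
\]
Write $\theta(t)=(t-r_0)(r_1-t)\chi(t)$, where $\chi$ has degree exactly $2$ and is positive on $[r_0,r_1]$. The last equation says that $\chi(r_0)=\chi(r_1)$, so the two complex roots of $\chi$ add up to $r_0+r_1$. Since $q_o=(t-r_1)\chi$,
\begin{equation}\label{eq:sum}
r_0+2r_1=\text{the sum of the roots of }q_o .
\end{equation}

\emph{The spectrum at $o$.} The number $r_1$ is the smallest root of $q_o$ greater than $r_0$, so it is a nondecreasing function of $r_0$. Hence \eqref{eq:sum} can hold for only one value of $r_0$. Consequently, every other eigenvalue of $H_o$ is a root of $q_o$.

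Make an affine change so that $r_0=-1$ and $r_1=1$. Then $\chi$ is even, and after scaling the metric, $\chi(t)=1+\beta t^2$ with $\beta>-1$ and $\beta\ne0$. Thus $q_o=-\theta/(t+1)$, with $\theta$ as in \S\ref{ssec:models}. The eigenvalues of $H_o$ are $-1$, with positive multiplicity, and possibly some of the other real roots of~$\theta$.

By Proposition~\ref{prop:model}, these are the data at a point of one of the manifolds $X$. By Theorem~\ref{thm:exist}, there is a local holomorphic isometry from $M$ to $X$. Since $X$ and the universal cover of $M$ are complete, simply connected, and real-analytic, it extends to a global holomorphic isometry between them.

Finally, every automorphism of $\CP^n$ has a fixed point, so $\CP^n$ has no nontrivial free holomorphic quotient.
\end{proof}

\begin{remark}[Inequivalence]
The metric of $X$ determines $H$ up to an affine change. Requiring the nonconstant eigenvalue $\lambda$ to range over $[-1,1]$ fixes $H$ up to sign, and $|K|^2=\theta(\lambda)$. So two of these metrics are holomorphically homothetic only if they have the same $\beta$ and the same dimensions, up to the interchange of $(k,d_-)$ with $(l,d_+)$. On $\CP^n$, formula \eqref{eq:model} with $\beta=0$ gives the Fubini-Study metric.
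\end{remark}

\subsection{Compact quotients}

It remains to decide which of the noncompact manifolds $X$ occur.

\begin{theorem}\label{thm:quot}
Suppose that $d_-+d_+>0$. Then $X$ is the universal cover of a compact K\"ahler manifold if and only if $\xi$ is rational.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is a group of holomorphic isometries that acts freely and properly, with compact quotient. After passing to a subgroup of index at most $2$, it preserves $H$, and hence the submanifold $Y=\{w=0\}$.

Along $Y$ the field $K$ vanishes, so $V|_Y$ splits into parallel eigenbundles $E_r$ of $H$, of ranks $m_r$. The tangent bundle of $Y$ is the sum of the $E_r$ with $r\ne-1$. Let $\Omega_r$ be the restriction of $\Omega$ to $E_r$. On $Y$ one has $q=-\theta/(t+1)$, so \eqref{S4} gives the following Chern classes on the compact manifold $Y/\Gamma$:
\[
2\pi c_1(E_r)=-(m_r+1)\frac{\theta'(r)}{1+r}\,[\Omega_r]\quad(r\ne-1),\qquad
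2\pi c_1(E_{-1})=l\sum_{r\ne-1}\frac{\theta'(-1)}{1+r}\,[\Omega_r].
\]
The nonzero forms $\Omega_r$ are parallel and linearly independent, so their classes are linearly independent. Since Chern classes are rational, $\theta'(-1)/\theta'(r)$ is rational whenever $m_r>0$. By \eqref{eq:slopes}, $\xi$ is rational.

Conversely, suppose that $\xi$ is rational and that $d_+>0$. An element $g\in\mathrm{SU}(d_+,1)$ acts on the ball with $1-|gv|^2=|j(g,v)|^{-2}(1-|v|^2)$, where $j$ is the usual automorphy factor. The power $j^{1/\xi}$ is defined on a connected finite cover $G_+$ of this group. Let $G_+$ act on $X$ by
\[
([z:w],u,v)\longmapsto\bigl([z:j(g,v)^{1/\xi}w],\,u,\,gv\bigr).
\]
By \eqref{eq:sigma} and \eqref{eq:model}, this action preserves $\tau$ and $\Omega$.

Some torsion-free cocompact lattice in $\mathrm{PU}(d_+,1)$ lifts isomorphically to $G_+$. For $d_+=1$, take a surface group whose Euler number is divisible by the degree of the covering. For $d_+\ge2$, Stover and Toledo~\cite{ST} proved that a cocompact arithmetic lattice of simple type has residually finite preimage in every connected cover of $\mathrm{PU}(d_+,1)$. Its preimage in $G_+$ therefore has a torsion-free subgroup of finite index that meets the finite kernel of the covering trivially.

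If $d_->0$, treat the other ball in the same way, multiplying $z$ instead of $w$. The product of the lifted lattices acts freely, properly, and cocompactly on $\mathbb B^{d_-}\times\mathbb B^{d_+}$, and hence on $X$.
\end{proof}

\begin{example}[Ruled surfaces]
Take $k=l=d_+=1$ and $d_-=0$. Let $\mathcal L$ be a line bundle over a curve of genus $g$ with $0<\deg\mathcal L<g-1$, and give it a Hermitian metric of constant curvature. With $\xi=(g-1)/\deg\mathcal L$, the metric of $X$ descends to $\mathbb P(\mathcal O\oplus\mathcal L)$.
\end{example}

\section{Final remarks}

\subsection{Complex dimension two}
When $n=2$, the Bochner tensor is the anti-self-dual Weyl tensor $W^-$, and the twistor equation says that $W^-$ is a Killing spinor of valence four. Theorem~\ref{thm:local} shows that such a spinor, on a K\"ahler surface that is not locally symmetric, is up to sign the square of one of valence two. By Theorem~\ref{thm:compact}, a compact surface of this kind is $\CP^2$ or is covered by $\CP^1\times\mathbb B^1$.

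\subsection{Complete metrics}
Compactness entered the proof of Theorem~\ref{thm:compact} through the existence of a minimum of $\tr H$, the boundedness of $\tr H$, and the finite length of its gradient lines. The complete noncompact Bochner-twistor manifolds fall under Theorems~\ref{thm:local}--\ref{thm:const}, but they have not been classified here.

\begin{thebibliography}{99}

\bibitem{ACG} V. Apostolov, D. M. J. Calderbank, and P. Gauduchon, \textit{Hamiltonian 2-forms in K\"ahler geometry, I: General theory}, J. Differential Geom. \textbf{73} (2006), 359--412.

\bibitem{ACGT} V. Apostolov, D. M. J. Calderbank, P. Gauduchon, and C. W. T\o nnesen-Friedman, \textit{Hamiltonian 2-forms in K\"ahler geometry, IV: Weakly Bochner-flat K\"ahler manifolds}, Comm. Anal. Geom. \textbf{16} (2008), 91--126.

\bibitem{Br} R. L. Bryant, \textit{Bochner-K\"ahler metrics}, J. Amer. Math. Soc. \textbf{14} (2001), 623--715; arXiv:math/0003099.

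\bibitem{Ca} E. Calabi, \textit{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton University Press, 1982, 259--290.

\bibitem{Ga} A. S. Galaev, \textit{Covariant derivative of the curvature tensor of pseudo-K\"ahlerian manifolds}, arXiv:1010.0861.

\bibitem{Ka} Y. Kamishima, \textit{Uniformization of K\"ahler manifolds with vanishing Bochner tensor}, Acta Math. \textbf{172} (1994), 299--308; correction, ibid. \textbf{195} (2005).

\bibitem{Kap} M. Kapranov, \textit{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem{KN} S. Kobayashi and K. Nomizu, \textit{Foundations of Differential Geometry, vol.~I}, Interscience, New York, 1963.

\bibitem{Lo} S. \L ojasiewicz, \textit{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Univ. Bologna, 1984, 115--117.

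\bibitem{MT} M. Matsumoto and S. Tanno, \textit{K\"ahlerian spaces with parallel or vanishing Bochner curvature tensor}, Tensor (N.S.) \textbf{27} (1973), 291--294.

\bibitem{Mo} C. B. Morrey, Jr., \textit{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{ST} M. Stover and D. Toledo, \textit{Residual finiteness for central extensions of arithmetic lattices in $\mathrm{PU}(n,1)$}, arXiv:2108.12404.

\bibitem{WBF} \textit{Rigidity of compact weakly Bochner-flat K\"ahler metrics}, preprint, arXiv:2612.50899.

\end{thebibliography}

\end{document}
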